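\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Xham}{\mathfrak{X}_{\mathrm{Ham}}}
\newcommand{\Xsymp}{\mathfrak{X}_{\mathrm{symp}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
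\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Multiply transitive $L_\infty$-algebras of local observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The observables of a symplectic manifold can move finitely many points independently of one another. We determine the closed forms of any degree whose local observables, or whose symmetries, can do the same. Moving two points already forces Darboux coordinates, and the form lies in one of five explicit families: the volume and symplectic families, their holomorphic analogues, and a quaternionic family. Three points leave only the first four families, and compactness only the first two. Without such a hypothesis no comparable list exists: we realize the symmetries of an arbitrary tensor field, and a large class of Heisenberg Lie 2-algebras, as the full symmetries and the full algebra of observables of a 2-plectic manifold.
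\end{abstract}

\subjclass[2020]{53D05; 58H05; 17B66; 22F50}
\keywords{Multisymplectic geometry, local observables, primitive Lie algebras, multiple transitivity}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Closed differential forms of higher degree appear in field theory, in special geometry and as curvatures of gerbes. A manifold $X$ with a closed $(n+1)$-form $\omega$ has an $L_\infty$-algebra $L_\infty(X,\omega)$ of local observables \cite{Rogers}. Fiorenza, Rogers and Schreiber \cite{FRS} identified it with the infinitesimal symmetries of a higher prequantum bundle, and described it as an extension of the Hamiltonian vector fields. In these respects it behaves like the Poisson algebra of a symplectic manifold.

These results leave open how large $L_\infty(X,\omega)$ is. On a symplectic manifold every function is an observable. As a consequence, Hamiltonian vector fields take arbitrary values on a finite set, and the symmetry group is $k$-transitive for all $k$. The same holds for volume forms \cite{Boothby}. For other forms, the condition of being Hamiltonian is typically an overdetermined differential equation, and Darboux coordinates need not exist \cite{Ryvkin}.

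Ryvkin and Wurzbacher \cite[Sec.\ 5]{RW} asked how transitively the symmetry group of a multisymplectic manifold acts, and treated several classes of examples. They showed that the group of $\C^r$ with the real part of its holomorphic volume form is $k$-transitive for all $k$. They also found examples that are transitive but not 2-transitive. In this paper we classify the forms for which two or more points can be moved independently.

\medskip

\noindent{\bf Summary of results.}
Suppose that $\omega\neq0$, and that either the symmetry group of $(X,\omega)$ is 2-transitive or the Hamiltonian vector fields take arbitrary values at any two points. We prove that $\omega$ has constant coefficients in suitable local coordinates and belongs to one of five families (theorem \ref{thm.classification}). These consist of
\begin{itemize}
\item volume forms;
\item multiples of powers of a symplectic form;
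\item real parts of holomorphic volume forms;
\item real polynomials in a holomorphic symplectic form and its conjugate;
\item the $\SL(r,\HH)$-invariant $2r$-forms on $\HH^r$, for $r\geq 2$.
\end{itemize}
No flatness, non-degeneracy or analyticity is assumed. In the group-theoretic case we do not assume that the group contains a single flow.

All five families occur. The first four are $k$-transitive for every $k$, whereas a general member of the fifth is 2-transitive and not 3-transitive (proposition \ref{prop.exceptional}). Only the first two occur on closed manifolds, and only for these can observables be localized in small open sets (corollary \ref{cor.local}).

We then show that without multiple transitivity there is no restriction of this kind, already for 3-forms. Every system consisting of a closed 3-form and finitely many 1-forms, subject to a non-degeneracy condition, is encoded by a single 2-plectic form with exactly the same symmetries (theorem \ref{thm.universal}). In particular, the Lie algebra of vector fields preserving an arbitrary tensor field on an oriented manifold is the full Lie algebra of Hamiltonian vector fields of a 2-plectic manifold.

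\begin{remark*}
The central open problem raised in \cite{FRS} is to construct local quantum field theories from higher prequantum data. We do not solve it. The theorems here concern the classical algebra that such a construction takes as its input. We also do not decide which non-compact manifolds of the two holomorphic types have enough \emph{global} symmetries.
\end{remark*}

\medskip

\noindent{\bf Motivation and perspective.}
Symplectic geometry has a single local model, and its observables can be localized. Our results say how far these features persist in higher degree. For instance, a closed manifold carrying a gerbe with non-zero curvature has a 2-transitive group of curvature-preserving diffeomorphisms only if it is 3-dimensional and the curvature is a volume form. Localization of Hamiltonian vector fields was studied in \cite{EIMR}. A recent treatment of flatness through $G$-structures is \cite{LIL}.

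The proof of the classification reduces it to two classical ones, which we quote. The first is Cartan's list of primitive infinite Lie algebras. The second is Tits' list of 2-transitive Lie groups, in the form proved by Kramer. The use of orbits of jets in this reduction follows Gromov \cite{Gromov}. Invariant foliations are already used as an obstruction to 2-transitivity in \cite{RW}. Describing a pseudogroup by invariant 1-forms is Cartan's idea. Prescribing a symmetry group by adjoining a generic rigid piece is also an old device; see \cite{SZ} for isometry groups and complex domains.

\subsection*{Notation and conventions.}

\subsubsection{Manifolds}
Manifolds are smooth, second countable and without boundary. The manifolds $X$, $N$ and $M$ are connected. We write $m=\dim X$ and assume $n\geq1$. Lie groups are second countable. The rank of a 2-form is the rank of its matrix.

\subsubsection{Jets}
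A \emph{parametrization} is a germ at $0$ of a local diffeomorphism $\varphi\colon\R^m\to X$. The $r$-jets of parametrizations form a principal bundle $F_r\to X$, whose structure group $D_r$ is real algebraic. A parametrization $\varphi$ identifies the tangent space of $F_r$ at $j^r\varphi$ with the space of $r$-jets of vector fields at $0\in\R^m$. This identification depends only on $j^{r+1}\varphi$.

\section{Local observables over smooth manifolds}

We recall the algebra of local observables in \ref{sec.observables}, following \cite{FRS}. In \ref{sec.mobility} we state the hypothesis of the classification.

\subsection{Hamiltonian vector fields and observables}\label{sec.observables}

\begin{definition}
A \emph{pre-$n$-plectic manifold} $(X,\omega)$ is a manifold with a closed $(n+1)$-form. It is \emph{$n$-plectic} if $\iota_v\omega\neq0$ for every tangent vector $v\neq0$. A \emph{local symmetry} is a diffeomorphism between open subsets that preserves $\omega$. The group of global symmetries is $\Diff(X,\omega)$.
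\end{definition}

We write $\Xsymp(X)$ for the Lie algebra of vector fields $v$ with $\Lie_v\omega=0$. The subalgebra $\Xham(X)$ consists of those $v$ for which $\iota_v\omega+dH=0$ for some $(n-1)$-form $H$. The Lie $n$-algebra $L_\infty(X,\omega)$ has the pairs $(v,H)$ in degree $0$, and $\Omega^{n-1-i}(X)$ in degree $i$ for $1\le i\le n-1$. Its differential is $d$. Its other brackets are formed from the Lie bracket of vector fields and the contractions $\iota_{v_1\wedge\cdots\wedge v_k}\omega$. The projection
\[
\pi\colon L_\infty(X,\omega)\to\Xham(X)
\]
is surjective. Its kernel is the de Rham complex truncated at the closed $(n-1)$-forms.

\begin{definition}\label{def.heis}
For a Lie subalgebra $\g\subset\Xham(X)$, we set $\mathfrak{heis}(\g)=\pi^{-1}(\g)$. This is a model for the Heisenberg $L_\infty$-algebra of \cite[Sec.\ 3.4]{FRS}.
\end{definition}

\subsection{Mobility}\label{sec.mobility}

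\begin{definition}
A Lie algebra $\g$ of vector fields on $X$ \emph{interpolates at $k$ points} if the evaluation $\g\to T_{x_1}X\oplus\cdots\oplus T_{x_k}X$ is onto for all distinct $x_1,\dots,x_k$. We call $(X,\omega)$ \emph{$k$-mobile} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $\Xsymp(X)$ interpolates at $k$ points;
\item[(b)] $\Diff(X,\omega)$ is transitive on ordered $k$-tuples of distinct points.
\end{enumerate}
\end{definition}

Condition (a) holds in particular if $\Xham(X)$ interpolates at $k$ points. For $m\geq2$ the space of $k$-tuples of distinct points is connected. So (b) holds if some set of complete fields in $\Xsymp(X)$ spans its tangent spaces. Conversely, if a Lie group acts smoothly and $k$-transitively, then its Lie algebra interpolates at $k$ points, because the orbit maps are submersions.

A $k$-mobile manifold is \emph{locally homogeneous}, meaning that any two points are related by a local symmetry. In particular $\omega$ vanishes nowhere unless it vanishes identically.

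\begin{remark}\label{rem.expanding}
Let $v$ be a smooth or formal vector field that preserves $\omega$ and vanishes at a point where $\omega\neq0$. Then the eigenvalues of the linear part of $v$ cannot all have positive real part, nor all negative real part. Otherwise this linear part would act invertibly on $(n+1)$-covectors.
\end{remark}

\section{The model forms}

We now list the forms that occur in the classification and check that they are mobile.

\subsection{Five families of constant forms}

Let $r\geq2$, and let $\SL(r,\HH)$ act on $\HH^r$ from the left. Right multiplication by a unit imaginary quaternion $I$ is a complex structure on $\HH^r$. Let $\Omega_I$ be a constant holomorphic volume form for it. We denote by $Q_r$ the real span of all the forms $\re(c\,\Omega_I)$ with $c\in\C$.

\begin{definition}\label{def.models}
A \emph{model form} is a non-zero constant form of one of the following types.
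\begin{enumerate}
\item[(V)] A volume form on $\R^m$, $m\geq 2$.
\item[(S)] A multiple of $\sigma^k$, $k\geq 1$, where $\sigma$ is the standard symplectic form on $\R^{2r}$.
\item[(CV)] The real part of a holomorphic volume form $\Omega$ on $\C^r$, $r\geq2$.
\item[(CS)] A real form $\sum_{a+b=k}c_{ab}\,\sigma^a\wedge\bar\sigma^b$, $k\geq1$, where $\sigma$ is the standard holomorphic symplectic form on $\C^{2r}$.
\item[(Q)] An element of $Q_r$ on $\HH^r$, $r\geq2$.
\end{enumerate}
A model form is \emph{classical} if it is linearly equivalent to one of the first four types, and \emph{exceptional} otherwise.
\end{definition}

\begin{lemma}\label{lem.invariants}
Consider a non-zero constant form of degree at least $2$ that is invariant under one of the groups
\begin{gather*}
\SL(m,\R),\qquad \Sp(2r,\R),\qquad \SL(r,\C)\ \ (r\geq 2),\qquad \Sp(2r,\C),\\
\SL(r,\HH)\ \ (r\geq2),\qquad \Spin(9,1)\subset\GL(16,\R).
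\end{gather*}
Then it is a model form. The group $\SL(r,\HH)$ has invariant forms only in degrees $0$, $2r$ and $4r$. In degree $2r$ they form the space $Q_r$, and $\dim Q_r=2r+1$.
\end{lemma}

\begin{proof}
The invariant forms of the special linear and symplectic groups are generated by the volume form and the symplectic form, respectively. For a complex group, the complexified Lie algebra is a sum of two copies, acting separately on the $(p,0)$-forms and the $(0,q)$-forms. Its invariants are therefore generated by $\Omega,\bar\Omega$, or by $\sigma,\bar\sigma$. This settles the first four groups.

The complexified dual of $\HH^r$ is $\C^{2r}\otimes\C^2$, with $\mathfrak{sl}(2r,\C)$ acting on the first factor. We have
\[
\textstyle\bigwedge^p(\C^{2r}\otimes\C^2)=\bigoplus_{|\lambda|=p}S_\lambda\C^{2r}\otimes S_{\lambda'}\C^2 ,
\]
where $\lambda'$ is the transposed partition. A summand is non-zero and invariant exactly when $\lambda$ has $2r$ equal rows of length $0$, $1$ or $2$. In degree $2r$ this gives $\mathrm{Sym}^{2r}\C^2$. Up to scalars, the $\Omega_I$ are the pure powers in this space, so they span it.

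Finally, $\Spin(9,1)$ contains an element acting on $\R^{16}=\mathbb O\oplus\mathbb O$ by $e$ on the first summand and $e^{-1}$ on the second. Its subgroup $\Spin(9)$ acts as the isotropy group of the Cayley plane, with $\mathbb O\oplus0$ tangent to a projective line. The $\Spin(9)$-invariant forms represent the real cohomology of that plane. They are therefore spanned by $1$, an $8$-form and the volume form. The $8$-form is non-zero on $\mathbb O\oplus0$, since a projective line is homogeneous and generates $H_8$. So it is not preserved by the element above. Only volume forms remain.
\end{proof}

\subsection{Symmetries of the models}

\begin{proposition}\label{prop.models}
A vector space with a model form is $2$-mobile, in both senses (a) and (b). If the form is classical, it is $k$-mobile in both senses for every $k$.
\end{proposition}

\begin{proof}
In type (Q), the group $\HH^r\rtimes\SL(r,\HH)$ preserves the form and is 2-transitive.

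In the other types we work over $\R$ or $\C$, as appropriate, and use the complete vector fields
\[
z\mapsto f(\ell(z))\,a .
\]
Here $f$ is a polynomial, $a$ is a vector and $\ell$ is a linear form. In the volume cases we require $\ell(a)=0$, and in the symplectic cases $\ell=\sigma(a,\cdot)$. These fields preserve the model form. Given $k$ distinct points, a generic $\ell$ separates them. We can then choose $f$ so that the field equals any multiple of $a$ at one of the points and vanishes at the others. The vectors $a$ available in this way span the space.
\end{proof}

On a vector space every field in $\Xsymp$ is Hamiltonian, so proposition \ref{prop.models} is also a statement about observables. The same fields show that a classical form has an infinite-dimensional Lie algebra of polynomial symmetries.

\section{The classification of 2-mobile manifolds}

In \ref{sec.formal} we attach a Lie algebra of formal vector fields to a 2-mobile manifold and show that it is primitive. The cases where it has infinite and finite dimension are treated in \ref{sec.infinite} and \ref{sec.finite}. The theorem follows in \ref{sec.theorem}.

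\subsection{The Lie algebra of formal symmetries}\label{sec.formal}

Let $(X,\omega)$ be locally homogeneous, with $\omega\neq0$. Fix a parametrization $\varphi_0$, and let $\hat\omega$ be the Taylor series of $\varphi_0^*\omega$ at $0$.

\begin{definition}
A parametrization $\varphi$ is \emph{adapted} if $\varphi^*\omega$ has Taylor series $\hat\omega$. We write $P_r\subset F_r$ for the set of $r$-jets of adapted parametrizations. We write $L$ for the Lie algebra of formal vector fields on $\R^m$ preserving $\hat\omega$, and $L_0$ for the subalgebra of those vanishing at $0$.
\end{definition}

Local symmetries preserve $P_r$. They are not assumed to come in smooth families, and the next lemma makes up for this. Its proof is in Appendix \ref{app.frames}.

\begin{lemma}\label{lem.frames}
\begin{enumerate}
\item[(i)] $P_r$ is a smooth principal subbundle of $F_r$. Its structure group $A_r$ is closed in $D_r$ and has finitely many components.
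\item[(ii)] For adapted $\varphi$, the tangent space of $P_r$ at $j^r\varphi$ consists of the $r$-jets of elements of $L$. In particular $L/L_0=\R^m$, and $L_0$ maps onto the Lie algebra of $A_r$.
\item[(iii)] Let $E\subset\R^m$ be invariant under the identity component of $A_1$, and let $\varphi$ be adapted. Let $\cE$ be the distribution near $\varphi(0)$ defined by $E$ and a local section of $P_1$ through $j^1\varphi$. Then $L$ preserves the Taylor expansion of $\varphi^*\cE$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop.primitive}
If $(X,\omega)$ is $2$-mobile, then $L_0$ is a maximal subalgebra of $L$.
\end{proposition}

\begin{proof}
Suppose that $L_0\subsetneq K\subsetneq L$ is a subalgebra, and let $E=K/L_0\subset\R^m$. By lemma \ref{lem.frames}, the stabilizer $A'$ of $E$ in $A_1$ has finite index. So $\tilde X=P_1/A'$ is a finite covering of $X$. It carries a distribution $\cE$ of rank strictly between $0$ and $m$.

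We claim that $\cE$ is involutive. Represent a point of $\tilde X$ by an adapted parametrization and compute in these coordinates. Given sections $\xi,\zeta$ of $\cE$, choose $v,w\in K$ with the same values at $0$. Then
\[
[\xi,\zeta]=[v,\zeta]+[\xi,w]-[v,w]+[\xi-v,\zeta-w].
\]
At $0$, the first two terms lie in $E$ by lemma \ref{lem.frames}(iii). The third lies in $E$ because $K$ is a subalgebra. The fourth vanishes. This proves the claim.

Assume condition (a). Near a point of $X$, each branch of $\cE$ is a foliation preserved by the small-time flows of $\Xsymp(X)$. In a foliation chart, the transverse component of such a field is constant along each plaque. This contradicts interpolation at two points of the same plaque.

Assume condition (b). For $x\in X$, let $S_x\subset X$ be the union of the images of the leaves through the finitely many lifts of $x$. This set has measure zero and contains points other than $x$. Every symmetry fixing $x$ preserves it, which contradicts 2-transitivity.
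\end{proof}

\subsection{The infinite-dimensional case}\label{sec.infinite}

We quote the real form of Cartan's classification \cite{Cartan}. Complete proofs are in \cite{Guillemin,MT,Shnider}. The passage from isomorphisms of Lie algebras to changes of coordinates is in \cite{GS}.

\begin{theorem}\label{thm.cartan}
Let $L$ be a closed, infinite-dimensional Lie algebra of formal vector fields on $\R^m$. Suppose that $L/L_0=\R^m$ and that $L_0$ is maximal in $L$. Then, after a formal change of coordinates, $\R^m$ is a vector space over $\mathbb K=\R$ or $\C$, and $L$ is one of the following:
\begin{enumerate}
\item[(i)] the algebra of all formal vector fields over $\mathbb K$, or of all formal contact vector fields over $\mathbb K$;
\item[(ii)] $L'\oplus\mathfrak c\,e$, where $L'$ is the algebra of divergence-free or of Hamiltonian formal vector fields over $\mathbb K$, $e$ is the Euler field, and $\mathfrak c\subset\mathbb K$ is a real subspace.
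\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop.infinite}
Let $(X,\omega)$ be $2$-mobile with $\dim L=\infty$. Then there is a classical model form $\omega_0$ such that $\omega=\omega_0$ in suitable coordinates near every point. If $H$ is the linear stabilizer of $\omega_0$, the derived algebra $\mathfrak s$ of its Lie algebra is one of
\[
\mathfrak{sl}(m,\R),\qquad\mathfrak{sp}(2r,\R),\qquad\mathfrak{sl}(r,\C),\qquad\mathfrak{sp}(2r,\C).
\]
\end{proposition}

\begin{proof}
Theorem \ref{thm.cartan} applies by proposition \ref{prop.primitive}. The algebras in case (i) contain a diagonal linear field with positive eigenvalues. By remark \ref{rem.expanding} we are therefore in case (ii), with $\mathfrak c=0$, or with $\mathbb K=\C$ and $\mathfrak c=i\R$.

By Borel's lemma we may change $\varphi_0$ so that $L$ is in its standard form. It then contains the constant fields, so $\hat\omega$ is a constant form $\omega_0$. Hence $A_1=H$, and $P_1$ consists of all frames in which $\omega$ equals $\omega_0$. The Lie algebra of $H$ is $\mathfrak s\oplus\mathfrak c\cdot\id$, with $\mathfrak s$ as stated. By lemma \ref{lem.invariants} and its proof, $\omega_0$ is classical.

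It remains to pass from formal to smooth coordinates. Reduce $P_1$ locally to the identity component $H^0$. Each $H^0$-invariant tensor then defines a local tensor field on $X$, whose value at $x$ is a smooth function of $\omega_x$. In an adapted parametrization this field has constant Taylor series, because $\omega$ does. Adapted parametrizations exist at every point. So forms obtained in this way are closed, and almost complex structures obtained in this way have vanishing Nijenhuis tensor.

If $\mathfrak c=0$, we obtain a volume form, a symplectic form, or an integrable complex structure with a closed holomorphic volume or symplectic form. The form $\omega$ is expressed through it by the same constant formula as $\omega_0$. The Newlander--Nirenberg theorem and the real or holomorphic Darboux theorems give the required coordinates.

Suppose that $\mathfrak c=i\R$. If $\mathfrak s=\mathfrak{sl}(r,\C)$, then $\omega_0$ would be a real volume form and $H$ would be $\SL(m,\R)$, a contradiction. So $\mathfrak s=\mathfrak{sp}(2r,\C)$ with $r\geq2$, and $\omega_0$ is a multiple of $(\sigma_0\wedge\bar\sigma_0)^j$, where $\sigma_0$ is the standard form. We again obtain an integrable complex structure. We also obtain a smooth $(2,0)$-form $\sigma'$, determined up to a variable phase.

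In an adapted parametrization the Taylor series of $\sigma'$ is $e^{i\vartheta}\sigma_0$, with $\vartheta$ a real series. Thus at every point
\[
d\sigma'=i\alpha\wedge\sigma'
\]
for a real covector $\alpha$. Since $r\geq2$, this covector is unique, and so $\alpha$ is a smooth 1-form. By the same uniqueness, its Taylor series in an adapted parametrization is $d\vartheta$. Hence $d\alpha=0$. Write $\alpha=df$ locally. Then $\sigma=e^{-if}\sigma'$ is a holomorphic symplectic form, and $\omega$ is the same multiple of $(\sigma\wedge\bar\sigma)^j$. The holomorphic Darboux theorem finishes the proof.
\end{proof}

\subsection{The finite-dimensional case}\label{sec.finite}

We use the following parts of the classification of 2-transitive Lie groups \cite{Tits}. They are Theorems A and C of \cite{Kramer}, together with the list of transitive linear groups established there.

\begin{theorem}\label{thm.tits}
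\begin{enumerate}
\item[(i)] Let a Lie group $G$ act effectively and $2$-transitively on $X$. If $X$ is compact, the identity component of $G$ is simple. If $X$ is not compact, then $X$ is a vector space, and $G$ is a group of affine maps containing the translations.
\item[(ii)] Let $H\subset\GL(m,\R)$, $m\geq2$, be closed, connected and transitive on the non-zero vectors. Then either $H$ consists of similarities of a Euclidean metric, or it contains a conjugate of one of the groups in lemma \ref{lem.invariants}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem.lie}
If $\dim L<\infty$, then $\Xsymp(X)$ is finite-dimensional and $\Diff(X,\omega)$ is a Lie group acting smoothly.
\end{lemma}

\begin{proof}
For large $r$, both $A_r$ and $A_{r+1}$ have Lie algebra $L_0$. The kernel of the surjection $A_{r+1}\to A_r$ is then a finite subgroup of a vector group, so it is trivial. Thus $P_{r+1}\to P_r$ is a diffeomorphism.

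Each point of $P_r$ therefore identifies its tangent space with a subspace of the fixed space of $r$-jets of vector fields. An inner product on that space gives a Riemannian metric on $P_r$, invariant under all local symmetries. The manifold $P_r$ has finitely many components. So $\Xsymp(X)$ embeds into a finite-dimensional space of Killing fields, and $\Diff(X,\omega)$ embeds into the isometry group, which is a Lie group by the Myers--Steenrod theorem. The latter embedding has closed image, because isometries that converge do so in the $C^\infty$ topology.
\end{proof}

\begin{lemma}\label{lem.affine}
Let $\omega\neq0$, and let $\g\subset\Xsymp(X)$ be a finite-dimensional subalgebra that interpolates at two points. Then $\g$ is not semisimple. Near any point there are coordinates in which $\g$ consists of affine fields and $\omega$ is a model form.
\end{lemma}

\begin{proof}
Let $\g_o$ be the isotropy algebra of a point $o$. It contains no non-zero ideal of $\g$, since the zero set of an ideal is invariant under the flows of $\g$. It is also maximal. Indeed, an intermediate subalgebra would define a $\g$-invariant foliation near $o$, which is excluded as in proposition \ref{prop.primitive}.

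Suppose that $\g$ is semisimple. A maximal subalgebra of $\g$ is parabolic or reductive in $\g$ \cite[Ch.\ VIII, \S10]{Bourbaki}. A proper parabolic subalgebra contains an element whose eigenvalues on the quotient are all positive, contrary to remark \ref{rem.expanding}. So $\g=\g_o\oplus\mathfrak m$ for a $\g_o$-submodule $\mathfrak m$.

In the coordinates $y\mapsto\exp(y)\,o$ on $\mathfrak m$, the algebra $\g_o$ acts linearly. Interpolation at $o$ and $y$ gives $\g_o\cdot y=\mathfrak m$ for small $y\neq0$, and hence for all $y\neq 0$. So $\mathfrak m$ is a non-trivial irreducible module with no non-zero invariant quadratic form. The Killing form of $\g$ therefore vanishes on $\mathfrak m$, and embeds $\mathfrak m$ into $\g_o^*$. As $\g_o$ is reductive, $\mathfrak m$ is isomorphic to a simple ideal of $\g_o$. The Killing form of that ideal is an invariant quadratic form, a contradiction.

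Thus $\g$ has an abelian ideal $V\neq0$. Maximality gives $\g=V+\g_o$. The intersection $V\cap\g_o$ is then an ideal, so it is zero. Hence $V$ is spanned by the coordinate fields of a chart centred at $o$. In this chart $\g_o$ acts linearly and $\omega$ is constant.

As before, $\g_o\cdot y=\R^m$ for $y\neq0$. So the identity component of the linear stabilizer of $\omega$ is transitive on non-zero vectors. It cannot consist of similarities, since a similarity preserving a non-zero form is an isometry. By theorem \ref{thm.tits}(ii) and lemma \ref{lem.invariants}, $\omega$ is a model form.
\end{proof}

\subsection{The classification theorem}\label{sec.theorem}

\begin{theorem}\label{thm.classification}
Let $(X,\omega)$ be a $2$-mobile pre-$n$-plectic manifold with $\omega\neq0$. Then there is a model form $\omega_0$ (definition \ref{def.models}) such that $\omega=\omega_0$ in suitable coordinates near every point. Moreover:
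\begin{enumerate}
\item[(i)] if $(X,\omega)$ is $3$-mobile, then $\omega_0$ is classical;
\item[(ii)] if $X$ is closed, then $\omega_0$ can be taken of type {\rm(V)} or {\rm(S)};
\item[(iii)] if $\Diff(X,\omega)$ is $2$-transitive and $\omega_0$ is exceptional, then $(X,\omega)$ is isomorphic to $(\HH^r,\omega_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\dim L=\infty$, proposition \ref{prop.infinite} gives a classical $\omega_0$.

Suppose that $\dim L<\infty$. By lemma \ref{lem.lie}, $\Xsymp(X)$ is finite-dimensional, and condition (b) implies condition (a) for every $k$. Lemma \ref{lem.affine} gives a model form near one point, and local homogeneity gives the same form near every point. It is exceptional, since classical forms have $\dim L=\infty$. The fields in $\Xsymp(X)$ are affine in these coordinates, so they cannot interpolate at three collinear points. This proves the first assertion and (i).

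In case (iii), $\Diff(X,\omega)$ is a 2-transitive Lie group. Its Lie algebra is not semisimple, by lemma \ref{lem.affine}. By theorem \ref{thm.tits}(i), $X$ is a vector space and $\omega$ is invariant under translations.

For (ii), note that on a closed manifold (a) implies (b). If $\dim L=\infty$ and $\mathfrak s$ is $\mathfrak{sl}(m,\R)$ or $\mathfrak{sp}(2r,\R)$, we are done. In all other cases $\Diff(X,\omega)$ is a Lie group. For $\dim L<\infty$ this is lemma \ref{lem.lie}. For complex $\mathfrak s$, the group $H$ preserves the complex structure up to sign, because the commutant of $\mathfrak s$ is $\C$. The two choices of sign define a double cover of $X$, which is a compact complex manifold. Then $\Diff(X,\omega)$ is a closed subgroup of its automorphism group, which is a Lie group \cite{BM}.

A 2-transitive Lie group on a closed manifold has simple Lie algebra, by theorem \ref{thm.tits}(i). This contradicts lemma \ref{lem.affine}.
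\end{proof}

The fifth family cannot be dropped from the list.

\begin{proposition}\label{prop.exceptional}
A non-zero element of $Q_r$ is classical if and only if it equals $\re(c\,\Omega_I)$ for some $c$ and $I$. Hence, for every $r\geq2$, there are forms on $\HH^r$ whose symmetry group is $2$-transitive and not $3$-transitive.
\end{proposition}

\begin{proof}
Let $\omega_0\in Q_r$ be classical. By proposition \ref{prop.infinite}, $\mathfrak{sl}(r,\HH)$ lies in one of the four algebras $\mathfrak s$. The case $\mathfrak s=\mathfrak{sl}(4r,\R)$ is impossible because $\omega_0$ has degree $2r$. The symplectic cases are impossible because $\mathfrak{sl}(r,\HH)$ preserves no non-zero 2-form. So $\mathfrak s=\mathfrak{sl}(2r,\C)$, for a complex structure commuting with $\mathfrak{sl}(r,\HH)$. This structure is one of the $I$, and $\omega_0=\re(c\,\Omega_I)$. The converse is clear.

These forms depend on four real parameters, whereas $\dim Q_r\geq5$. So exceptional forms exist, and proposition \ref{prop.models} and theorem \ref{thm.classification}(i) apply to them.
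\end{proof}

\begin{corollary}\label{cor.local}
For $\omega\neq0$, the following are equivalent.
\begin{enumerate}
\item[(i)] The form $\omega$ is locally of type {\rm(V)} or {\rm(S)}.
\item[(ii)] For every open $U\subset X$ and $x\in U$, the Hamiltonian vector fields with compact support in $U$ span $T_xX$.
\end{enumerate}
They imply that $\Diff(X,\omega)$ is $k$-transitive for all $k$. If $X$ is closed, they are also equivalent to $2$-mobility.
\end{corollary}

\begin{proof}
For a volume form, every compactly supported $(m-2)$-form is a Hamiltonian. For $\omega=c\,\sigma^k$, so is $f\sigma^{k-1}$ for every function $f$ with compact support in a chart. Thus (i) implies (ii).

Condition (ii) gives (a) and (b) for all $k$. By theorem \ref{thm.classification}(i), $\omega$ is then locally classical, and proposition \ref{prop.infinite} applies. If $\mathfrak s$ were complex, all fields in $\Xsymp$ would be holomorphic in a chart, and no non-zero one could have compact support there. So (i) holds. The last assertion is theorem \ref{thm.classification}(ii).
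\end{proof}

\begin{example}
The forms of types (S), (CS) and (Q) have even degree. A non-zero 2-mobile form of odd degree is therefore locally a volume form or the real part of a holomorphic volume form. For $n=2$ this forces $\dim X=3$ or $6$, and $\dim X=3$ if $X$ is closed.
\end{example}

\section{Heisenberg Lie 2-algebras as full algebras of observables}

We now drop the hypothesis of mobility. In \ref{sec.construction} we encode a system of forms by one 2-plectic form. In \ref{sec.symmetries} we show that this creates no new symmetries, and in \ref{sec.consequences} we compute the observables.

\subsection{The construction}\label{sec.construction}

\begin{definition}
A \emph{system of type $(\nu,q)$}, with $q\geq 1$, is a $\nu$-dimensional manifold $N$ with a closed 3-form $\eta$ and 1-forms $\theta^1,\dots,\theta^q$. We require that no non-zero tangent vector $w$ satisfy all of
\[
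\iota_w\eta=0,\qquad\theta^i(w)=0,\qquad\iota_wd\theta^i=0\qquad(1\le i\le q).
\]
\end{definition}

The rigid piece that we adjoin is provided by the next lemma, which is proved in Appendix \ref{app.family}.

\begin{lemma}\label{lem.family}
Let $s\geq3$ and let $p$ be sufficiently large. There are an open ball $Y\subset\R^s\times\R^p$ about $0$, with coordinates $y=(t,b)$, and $1$-forms $\alpha_1,\dots,\alpha_s$ on $Y$ involving only the $db$'s, with the following properties. Let $\tau_j(y)\in\bigwedge^2(\R^p)^*$ be the restriction of $d\alpha_j$ to the $b$-directions. Then, for all $y\in Y$:
\begin{enumerate}
\item[(i)] $\sum_ja_j\tau_j(y)$ has rank greater than $3s$ for every $a\neq0$;
\item[(ii)] the covectors $\iota_\beta\tau_j(y)$ span a space of dimension greater than $s-2$ for every non-zero $\beta\in\R^p$;
\item[(iii)] the $\GL(p,\R)\times\GL(s,\R)$-orbit of $\tau(y)=(\tau_j(y))_j$ determines $y$.
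\end{enumerate}
\end{lemma}

Given $\nu$ and $q$, we fix such data for $s=\nu+4q+2$, with $Y$ of radius less than $1$. For a system of type $(\nu,q)$ we list each 1-form twice, by setting $\theta^{q+i}=\theta^i$. For $1\le i\le2q$ put $u_i=1+t_i$ and $v_i=t_{2q+i}$. On $X=N\times Y$ define the closed 3-forms
\begin{equation}\label{eq.omega}
\omega_1=\eta+\sum_{i=1}^{2q}d\bigl(u_i\,\theta^i\wedge dv_i\bigr),\qquad
\omega=\omega_1+\sum_{j=1}^sdt_j\wedge d\alpha_j .
\end{equation}

\subsection{The symmetries}\label{sec.symmetries}

\begin{theorem}\label{thm.universal}
The form $\omega$ in \eqref{eq.omega} is $2$-plectic, and restricts to $\eta$ on each slice $N\times\{y\}$.

Let $(X',\omega')$ be obtained in the same way from a second system $(N',\eta',\theta')$ of the same type. A diffeomorphism $F$ between open subsets of $X$ and $X'$ satisfies $F^*\omega'=\omega$ if and only if it is locally of the form $\phi\times\id_Y$, with $\phi^*\eta'=\eta$ and $\phi^*\theta'^i=\theta^i$ for all $i$.
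\end{theorem}

\begin{proof}
The assertion about slices and the ``if'' part are clear. Write $T=T_N\oplus T_t\oplus T_b$ for the tangent space at a point $(x,y)$, and put $Z=T_N\oplus T_b$. For $w\in T_N$ we have
\begin{equation}\label{eq.contraction}
\iota_w\omega=\iota_w\omega_1=\iota_w\eta+\sum_{i}\bigl(u_i\,\iota_wd\theta^i-\theta^i(w)\,du_i\bigr)\wedge dv_i .
\end{equation}

\emph{Step 1: $\omega$ determines $T_N$ and $Z$.} We estimate the rank of $\iota_z\omega$ for $z\in T$.

If $z$ has $t$-component $a\neq0$, then $\iota_z\omega$ restricts to $\sum a_j\tau_j$ on $T_b$. Its rank exceeds $3s$. If $z\in Z$, then the restriction of $\iota_z\omega$ to $Z$ has rank at most $\nu$. As $Z$ has codimension $s$, the rank of $\iota_z\omega$ is at most $\nu+2s\le3s$.

If $z\in Z$ has $b$-component $\beta\neq0$, then the $T_t\times T_b$ block of $\iota_z\omega$ is given by the covectors $-\iota_\beta\tau_j$. Its rank exceeds $s-2$. If $z\in T_N$, then by \eqref{eq.contraction} the rank is at most $\nu+4q=s-2$. Therefore
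\[
Z=\{z:\operatorname{rank}\iota_z\omega\le3s\},\qquad T_N=\{z:\operatorname{rank}\iota_z\omega\le s-2\}.
\]
In particular $\iota_z\omega=0$ forces $z\in T_N$. It then forces $z=0$, by \eqref{eq.contraction} and the definition of a system. So $\omega$ is 2-plectic.

\emph{Step 2: $\omega$ determines $y$.} Let
\[
K=\{z\in Z:\ \iota_z\iota_w\omega=0\text{ for all }w\in T_N\}.
\]
No term of $\omega$ involves both a covector on $N$ and a $db$. Hence $K=T_b\oplus K_0$, with $K_0=K\cap T_N$. For $z,z'\in K$ with $b$-components $\beta,\beta'$, we have $\omega(z,z',\cdot)=\omega(\beta,\beta',\cdot)$. This covector vanishes on $Z$, and takes the value $\tau_j(\beta,\beta')$ on $\partial/\partial t_j$. So $\omega$ induces a map
\[
\textstyle\bigwedge^2(K/K_0)\to(T/Z)^*,
\]
and this map is $\tau(y)$. By Step 1 it is defined by $\omega$ alone. By lemma \ref{lem.family}(iii), any $F$ with $F^*\omega'=\omega$ commutes with the projections to $Y$. It follows that $F^*\omega_1'=\omega_1$.

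\emph{Step 3: $F$ does not depend on $y$.} For a coordinate field $\partial$ of $Y$, write $dF(\partial)=\partial+w$ with $w\in T_{N'}$.

Suppose first that $\partial$ is none of the $\partial/\partial v_i$. Then $\iota_\partial\omega_1$ is zero, or equals $\theta^i\wedge dv_i$ when $\partial=\partial/\partial u_i$. In either case there is an index $i$ such that $\iota_\partial\omega_1$ and $\iota_\partial\omega_1'$ are divisible by $dv_i$. Since $F^*dv_i=dv_i$, the form $\iota_w\omega_1'$ is divisible by $dv_i$ as well. By \eqref{eq.contraction}, $w$ annihilates $\eta'$, and annihilates $\theta'^j$ and $d\theta'^j$ for all $j\neq i$. Each 1-form is listed twice, so $w=0$.

Taking $\partial=\partial/\partial u_i$ now gives
\[
(F^*\theta'^i-\theta^i)\wedge dv_i=0 .
\]
For $i\le q$, the form $F^*\theta'^i-\theta^i$ is thus a multiple of both $dv_i$ and $dv_{q+i}$, so it vanishes. From $F^*\omega_1'=\omega_1$ we then get $F^*\eta'=\eta$.

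Finally let $\partial=\partial/\partial v_j$. This field annihilates $\eta$, $\theta^i$ and $d\theta^i$. By what we have just shown, $w$ annihilates their primed counterparts, and so $w=0$. Hence $F$ is locally $\phi\times\id_Y$, with $\phi$ as claimed.
\end{proof}

\subsection{The observables}\label{sec.consequences}

\begin{corollary}\label{cor.heis}
The group $\Diff(X,\omega)$ is the group of diffeomorphisms of $N$ preserving $\eta$ and all $\theta^i$. Let $\g\subset\Xham(N)$ consist of the Hamiltonian fields of $\eta$ that preserve all $\theta^i$. Then $\Xham(X)\cong\g$, and restriction to $N\times\{0\}$ is a strict quasi-isomorphism of Lie $2$-algebras
\[
L_\infty(X,\omega)\xrightarrow{\ \simeq\ }\mathfrak{heis}(\g).
\]
\end{corollary}

\begin{proof}
The first assertion follows from theorem \ref{thm.universal}, since $Y$ is connected. Applying the theorem to local flows shows that $\Xsymp(X)$ consists of the fields $v$ on $N$ that preserve $\eta$ and the $\theta^i$. Such a field preserves $\lambda=\sum u_i\theta^i\wedge dv_i$, so
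\[
\iota_v\omega=\iota_v\eta-d\iota_v\lambda .
\]
Hence $v$ is Hamiltonian for $\omega$ exactly when it is Hamiltonian for $\eta$.

These fields are tangent to the slice, on which $\omega$ restricts to $\eta$. So restriction commutes with all brackets. It induces the identity on $\g$. On the kernels of $\pi$ it is a quasi-isomorphism, because $Y$ is contractible.
\end{proof}

\begin{example}
Let $N$ be a connected Lie group, $\eta$ a left invariant closed 3-form, and $\theta^i$ the components of the Maurer--Cartan form. Then $\Diff(X,\omega)$ is the group $N$ itself. If $N$ is compact, simple and simply connected and $\eta$ is the Cartan 3-form, then $L_\infty(X,\omega)$ is equivalent to the string Lie 2-algebra, by \cite[Sec.\ 3.4]{FRS}.
\end{example}

\begin{example}
Let $M$ be an oriented manifold with a tensor field $S$. Let $N$ be its bundle of oriented frames, with soldering forms $\vartheta^a$, and let $S_I$ be the components of $S$, as functions on $N$. Take $\eta=0$, and let the $\theta^i$ be the forms $\vartheta^a$ and $S_I\vartheta^1$.

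This is a system. A vector annihilating the $\vartheta^a$ is vertical, and a non-zero vertical vector does not annihilate all the $d\vartheta^a$. A diffeomorphism of $N$ preserving the $\vartheta^a$ is the lift of a diffeomorphism of $M$. Therefore $\Diff(X,\omega)$ is the group of orientation-preserving symmetries of $S$, and
\[
\Xham(X)\cong\{v\in\mathfrak X(M):\Lie_vS=0\}.
\]
This includes the Lie algebra of all vector fields, and the holomorphic, Poisson and Killing fields of any complex, Poisson or pseudo-Riemannian structure on $M$.
\end{example}

\appendix

\section{The bundles of adapted frames}\label{app.frames}

Here we prove lemma \ref{lem.frames}. Let $W_r$ be the space of $(r-1)$-jets of $(n+1)$-forms at $0\in\R^m$, and consider the $D_r$-equivariant map
\[
J_r\colon F_r\to W_r,\qquad j^r\varphi\mapsto j^{r-1}(\varphi^*\omega).
\]
By local homogeneity its image is the single orbit $O_r$ of $w_r=j^{r-1}\hat\omega$. An orbit of a real algebraic group is an embedded submanifold. So $J_r$ is a smooth map onto $O_r$, and it is a submersion by equivariance. Hence $R_r=J_r^{-1}(w_r)$ is a principal subbundle of $F_r$. Its structure group is the algebraic stabilizer $B_r$ of $w_r$. For adapted $\varphi$, the tangent space of $R_r$ at $j^r\varphi$ consists of the $r$-jets of fields $v$ with $j^{r-1}(\Lie_v\hat\omega)=0$.

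\subsection*{Proof of (i)}
For $s\geq r$, the image of $B_s$ in $D_r$ is a semi-algebraic subgroup. It is therefore closed and has finitely many components. These images decrease with $s$. First their dimensions and then their numbers of components become constant, so they are eventually equal to a fixed group $A_r$. The images of $R_s$ in $F_r$ are then eventually equal to a principal $A_r$-subbundle $P'_r$.

By construction $P'_{r+1}\to P'_r$ is a surjective submersion. So every point of $P'_r$ lifts to an infinite jet lying in all the $R_s$. By Borel's lemma this is the jet of an adapted parametrization. Conversely, the jets of an adapted parametrization lie in all the $R_s$. Thus $P'_r=P_r$.

\subsection*{Proof of (ii)}
The tangent spaces of the $P_r$ at the jets of $\varphi$ form a tower with surjective maps. An element of its inverse limit is a formal vector field whose jets are tangent to all the $R_r$, so it lies in $L$. Conversely, the jets of an element of $L$ are tangent to all the $R_s$, and hence to their images $P_r$. So the limit is $L$, and it maps onto every term of the tower.

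\subsection*{Proof of (iii)}
Take $s$ so large that $R_s$ maps onto $P_1$. The identity component of $B_s$ preserves $E$. So near $w_s$ there is a smooth map $\Psi$ from $O_s$ to the Grassmannian, given by $g\cdot w_s\mapsto g\cdot E$ for $g\in D_s$ near the identity. In the coordinates $\varphi$, the subspace $\cE_x$ is obtained by applying $\Psi$ to the $(s-1)$-jet of $\omega$ at $x$.

Represent $v\in L$ by a smooth vector field, with local flow $\psi_t$. For small $t$ and $x$, the jets of $\psi_t^*\omega$ lie in $O_s$, and $\Psi$ produces $\psi_t^*\cE$ from them. Differentiate at $t=0$. The Lie derivative of $\cE$ along $v$ is then a linear expression, with smooth coefficients, in the $(s-1)$-jet of $\Lie_v\omega$. The latter vanishes to infinite order at $0$, and hence so does the former. \qed

\section{A generic family of 2-forms}\label{app.family}

Here we prove lemma \ref{lem.family}. Let $\mathcal T=(\bigwedge^2(\R^p)^*)^s$.

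\subsection*{The rank conditions}
For fixed $a\neq0$, the map $\tau\mapsto\sum a_j\tau_j$ is onto $\bigwedge^2(\R^p)^*$. The 2-forms of rank at most $3s$ have codimension at least $\binom{p-3s}{2}$. For large $p$ this exceeds $s-1$, the dimension of the space of lines $\R a$.

For fixed $\beta\neq0$, the map $\tau\mapsto(\iota_\beta\tau_j)_j$ is onto the space of $s\times(p-1)$ matrices. Those of rank at most $s-2$ have codimension $2(p-s+1)$. For large $p$ this exceeds $p-1$, the dimension of the space of lines $\R\beta$.

So conditions (i) and (ii) hold on a dense subset of $\mathcal T$. This subset is open, by compactness of projective spaces.

\subsection*{The invariants}
By Rosenlicht's theorem \cite{Rosenlicht}, the rational functions on $\mathcal T\otimes\C$ invariant under $\GL(p,\C)\times\GL(s,\C)$ form a field whose transcendence degree is the codimension of a generic orbit. This is at least
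\[
s\binom p2-p^2-s^2 ,
\]
which exceeds $p+s$ for large $p$, because $s\geq3$. The field is stable under complex conjugation. We can therefore choose algebraically independent invariants $I=(I_1,\dots,I_{p+s})$ with real coefficients. Choose $\tau^0\in\mathcal T$ satisfying (i) and (ii), at which $I$ is defined and is a submersion.

\subsection*{The family}
Let $\Lambda$ be the space of linear maps $\lambda\colon\R^s\times\R^p\to\mathcal T$ such that each $b\mapsto\lambda_j(0,b)$ is a closed 2-form on $\R^p$. We claim that for fixed $y=(a,\beta)\neq0$, the evaluation $\lambda\mapsto\lambda(y)$ maps $\Lambda$ onto $\mathcal T$.

This is clear if $a\neq0$. If $a=0$, choose a linear function $\ell$ on $\R^p$ with $\ell(\beta)=1$. Any constant 2-form can be written as $\gamma=d\ell\wedge\gamma_1+\gamma_2$, with $\iota_\beta\gamma_1=0$ and $\iota_\beta\gamma_2=0$. Let $e$ be the Euler field. The closed form $\frac12d(\ell\,\iota_e\gamma)$ has linear coefficients, and its value at $\beta$ is $\frac32\,d\ell\wedge\gamma_1+\gamma_2$. Every constant 2-form arises in this way, which proves the claim.

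For fixed $y\neq 0$, the condition $dI_{\tau^0}(\lambda(y))=0$ therefore has codimension $p+s$ in $\Lambda$. The lines $\R y$ depend on only $p+s-1$ parameters. Hence there is $\lambda\in\Lambda$ for which $dI_{\tau^0}\circ\lambda$ is injective.

Put $\tau(y)=\tau^0+\lambda(y)$. On a small ball $Y$, conditions (i) and (ii) hold, and $I\circ\tau$ is defined and injective. This gives (iii). For fixed $t$, each $\tau_j(t,\cdot)$ is closed. We take $\alpha_j$ to be its radial primitive in the variables $b$. \qed

\end{document}
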